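\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{ass}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Optimal node-wise convergence bounds in heterogeneous networks of smooth and piecewise smooth systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far a single node can remain from the network average when $N$ nonidentical, possibly piecewise smooth, QUAD Affine systems are diffusively coupled. The bounds of DeLellis, di Bernardo and Liuzza allow this distance to grow like $\sqrt N$. Suppose that the nodes share their QUAD part and that all state components are coupled with the same gain. We prove that, on every undirected graph, the worst case equals the peak-to-peak gain of a scalar linear network, up to a factor depending only on the ratio $\theta$ of the QUAD constant to the spectral gap of the coupling. Over all graphs, the worst case has exact order $1$ for $\theta<0$, $\log N$ for $\theta=0$, and $N^{(1-\sqrt{1-\theta})/2}$ for $0<\theta<1$. It is infinite for $\theta\ge1$. For nodes with different contracting dynamics, we replace $\sqrt N$ by $\log N$ under every diagonal inner coupling, and we also allow some nodes to be unstable. An example with error of order $N^{1/6}$ shows that the first two results do not extend to partial coupling.
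\end{abstract}

\section{Introduction}
Coupled dynamical systems that are not identical cannot, in general, synchronize exactly. What can be guaranteed is that they end up close to each other, and the basic quantitative problem is to say how close. A standard model is
\begin{equation}\label{eq:net}
\dot x_i=h_i(t,x_i)+g_i(t,x_i)-c\sum_{j=1}^N a_{ij}\Gamma(x_i-x_j),\qquad i=1,\dots,N,
\end{equation}
where $x_i\in\R^n$, $c>0$ is the coupling gain, $a_{ij}=a_{ji}\ge0$ are the weights of a connected graph, and $\Gamma\ge0$ is a diagonal inner coupling matrix. Each $h_i$ satisfies a one-sided Lipschitz (QUAD) condition and each $g_i$ is bounded by a constant $M$. Both may be discontinuous.

DeLellis, di Bernardo and Liuzza \cite{DDL} proved that the errors $e_i=x_i-\frac1N\sum_jx_j$ of \eqref{eq:net} are ultimately bounded in two situations:
\begin{enumerate}
\item the $h_i$ may differ, but each is contracting \cite[Theorem 1]{DDL};
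\item the $h_i$ coincide, and the coupling compensates for their expansion \cite[Theorem 2]{DDL}.
\end{enumerate}
In both cases their bound on the Euclidean norm of the stacked error is proportional to $\sqrt N$. For instance, if $\Gamma=I_n$ and $h_i=h$ has QUAD constant $w<c\lambda_2$, where $\lambda_2$ is the algebraic connectivity, the bound is
\begin{equation}\label{eq:old}
\limsup_{t\to\infty}\Big(\sum_i\|e_i(t)\|^2\Big)^{1/2}\le\frac{\sqrt N\,M}{c\lambda_2-w}.
\end{equation}
For the stacked error this cannot be lowered: equality holds on a complete graph of even order with $h(x)=wx$ and half of the $g_i$ equal to $M$, the others to $-M$. In that example, however, the factor $\sqrt N$ only counts the nodes. A tolerance on voltages, phases or positions has to be met by every node, and \eqref{eq:old} leaves open the possibility that one node carries the whole error.

Later work developed the subject in several directions. The error can be made small by increasing the coupling, and the nodes then follow an averaged dynamics \cite{MBA,KYS,PL,LS}. It can be removed by adding a discontinuous coupling \cite{CDD}. In \cite{JKL}, squared pairwise distances are compared with a linear system, which gives bounds for time-dependent networks under dominance conditions on the weights. Node-wise bounds relative to a leader or a desired solution follow from contraction or small-gain conditions, and can be independent of $N$ \cite{MRS,XRM,ACF}. For identical nodes, non-Euclidean norms are treated on special graphs in \cite{AS}. We know of no result that identifies the worst node-wise error of \eqref{eq:net}, or its growth with $N$ throughout the range $w<c\lambda_2$.

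Our contributions are the following.
\begin{enumerate}
\item For $\Gamma=I_n$ and a common QUAD part, we determine the worst node-wise error on \emph{every} graph, up to the factor $7/(1-\theta_+)^2$, where $\theta=w/(c\lambda_2)$ and $\theta_+=\max\{\theta,0\}$. Up to this factor, scalar linear nodes are the worst ones (Theorem \ref{th:graph}).
\item We determine its exact order in $N$ for every $\theta$, with no logarithmic loss (Theorem \ref{th:order}). For $0<\theta<1$ the correct replacement for $\sqrt N$ is $N^{(1-\sqrt{1-\theta})/2}$.
\item In the setting of \cite[Theorem 1]{DDL}, with any diagonal $\Gamma\ge0$, the factor $\sqrt N$ drops to $\log N$ for each error component. The nodes need not all be contracting (Theorem \ref{th:het}).
\item In the setting of \cite[Theorem 2]{DDL}, the exponent is below $1/2$ whenever $\Gamma>0$ or $h$ is Lipschitz (Theorem \ref{th:gamma}). Results 1 and 2 are false for general $\Gamma\ge0$ (Proposition \ref{pr:counter}).
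\end{enumerate}

The proofs build on known ideas. The decay rate $4(p-1)/p^2$ comes from the Stroock--Varopoulos inequality \cite{Va}; see \cite{CGR} for its history in connection with the Poincar\'e inequality. Testing against powers after a complex rotation, or with a matrix coefficient, is the method of \cite{LP,CD}. The majorant in the proof of Theorem \ref{th:graph} is a time-dependent relative of partial balayage, which is used for weak-type bounds in \cite{OSS}. The extremal graphs come from the discrete Hardy--Copson inequality \cite{HLP}. We prove the versions that we need.

Sections \ref{sec:pws} and \ref{sec:model} contain the definitions and two lemmas. Section \ref{sec:uniform} treats $\Gamma=I_n$, and Section \ref{sec:general} treats general diagonal $\Gamma$. Examples and conclusions are in Sections \ref{sec:app} and \ref{sec:con}. Two longer proofs are given in the appendices.

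\section{Piecewise smooth QUAD systems}\label{sec:pws}
We write $\|\cdot\|$ for the Euclidean norm, $\delta_i$ for the $i$-th unit vector of $\R^N$, $1_N$ for the vector of ones, and $a_+=\max\{a,0\}$. The average of $u_1,\dots,u_N$ is $\bar u$, and the average of an array $(U_{jk})$ over all $N^2$ pairs is $\av U$. Inequalities between vectors hold entrywise, while inequalities between symmetric matrices refer to definiteness.

Vector fields are measurable and locally bounded, which includes the piecewise smooth ones. Solutions are understood in the sense of Filippov \cite{Fi}: they are locally absolutely continuous and satisfy, for almost every $t$,
\[
\dot x\in\mathcal F[f](t,x):=\bigcap_{\delta>0}\ \bigcap_{S\text{ null}}\overline{\mathrm{co}}\,f\big(t,\mathcal B_\delta(x)\setminus S\big).
\]
The symbol $\tilde f(t,x)$ stands for an arbitrary element of the nonempty set $\mathcal F[f](t,x)$.

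\begin{defi}[\cite{DDL}]
Let $P>0$ and $W$ be diagonal. A field $h$ is \emph{QUAD$(P,W)$} if
\[
(x-y)^TP\big(\tilde h(t,x)-\tilde h(t,y)\big)\le(x-y)^TW(x-y)\qquad\text{for all }t,x,y.
\]
A field $h+g$, with $h$ QUAD and $g$ bounded, is \emph{QUAD Affine}.
\end{defi}

The substitution $x_i\mapsto P^{1/2}x_i$ leaves $\Gamma$ unchanged, turns QUAD$(P,W)$ into QUAD$(I_n,P^{-1}W)$, and changes norms by factors independent of $N$. We therefore take $P=I_n$ and write QUAD$(W)$.

\section{Network model and problem statement}\label{sec:model}
Throughout, $N\ge2$, $M>0$, $\Gamma=\diag(\gamma_1,\dots,\gamma_n)\ge0$, and $L$ is the Laplacian, $(Lu)_i=\sum_ja_{ij}(u_i-u_j)$. Its smallest positive eigenvalue is $\lambda_2$. By the sum and product rules for Filippov sets \cite{PS}, a solution of \eqref{eq:net} satisfies \eqref{eq:net} for almost every $t$ with $h_i,g_i$ replaced by suitable $\tilde h_i,\tilde g_i$. The QUAD condition excludes finite escape times. Our bounds hold for all solutions, so uniqueness is not needed.

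\begin{defi}
The \emph{node-wise residual error} of a solution is
\[
\epsilon_\infty=\limsup_{t\to\infty}\ \max_i\|e_i(t)\|,\qquad e_i=x_i-\bar x.
\]
\end{defi}

We will compare $\epsilon_\infty$ with the following quantity, which involves only the graph.

\begin{defi}
Let $k_i(t)=\ee^{-tL}\delta_i-1_N/N$. For $w<c\lambda_2$, the \emph{linear gain} is
\[
H(cL,w)=\max_i\int_0^\infty\ee^{wt}\,\|k_i(ct)\|_1\,dt .
\]
\end{defi}

Note that $H(sL,sw)=H(L,w)/s$ for $s>0$. Part (i) of the next lemma is the classical formula for a peak-to-peak gain.

\begin{lemma}\label{le:H}
Let $w<c\lambda_2$ and $H=H(cL,w)$.
\begin{itemize}
\item[(i)] Suppose that $\dot u=(wI_N-cL)u+g(t)$ in $\R^N$, and that all entries of $g$ take values in an interval of length $2M$. Then $\limsup_{t\to\infty}\max_i|u_i-\bar u|\le MH$. Equality holds for some piecewise constant $g$ with $|g_i|\le M$.
\item[(ii)] $H\ge1/(c\lambda_2-w)$, and $H$ is nonincreasing in $c$.
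\item[(iii)] If $w\le0$, then $H\le\min\{2/|w|,\ (1+\log N)/(c\lambda_2)\}$, where $2/0=\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
The matrix $\ee^{-tL}$ is symmetric and stochastic. Hence $\|k_i(t)\|_1$ is nonincreasing and
\begin{equation}\label{eq:crude}
\|k_i(t)\|_1\le\min\{2,\sqrt N\ee^{-\lambda_2t}\}.
\end{equation}
This gives the monotonicity in (ii). It also gives (iii), on splitting the integral at $c\lambda_2t=\frac12\log N$ for the second bound. If $Lv=\lambda_2v$ and $v_i=\|v\|_\infty=1$, then $\|k_i(t)\|_1\ge k_i(t)^Tv=\ee^{-\lambda_2t}$, which completes (ii).

Up to a term that tends to zero, $u_i(t)-\bar u(t)$ equals $\int_0^t\ee^{ws}k_i(cs)^Tg(t-s)\,ds$. Since $k_i^T1_N=0$, we may center the interval containing the entries of $g$, and the bound in (i) follows. For equality, fix an index $i$ attaining $H$ and cut the time axis into intervals of lengths $1,2,3,\dots$. On the interval ending at $T_m$, put $g(T_m-s)=M\sgn k_i(cs)$ entrywise. This is piecewise constant because $k_i$ is analytic, and $u_i(T_m)-\bar u(T_m)\to MH$.
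\end{proof}

The second lemma is a nonlinear Poincar\'e inequality for pairwise differences. Working with pairs is useful because any odd function of them has average zero.

\begin{lemma}\label{le:pair}
Let $G$ be a real $d\times d$ matrix. Let $T,\Psi:\R^d\to\R^d$ be locally Lipschitz, with $\Psi$ odd. Suppose that along every line $v(s)=v_0+s\xi$, for almost every $s$,
\begin{equation}\label{eq:inf}
(G\xi)^T\frac{d}{ds}T(v(s))\ge\Big\|\frac d{ds}\Psi(v(s))\Big\|^2 .
\end{equation}
Then, for all $u_1,\dots,u_N\in\R^d$ and $U_{jk}=u_j-u_k$,
\[
\av\Big[T(U_{jk})^TG\big((Lu)_j-(Lu)_k\big)\Big]\ge\lambda_2\av\|\Psi(U_{jk})\|^2 .
\]
\end{lemma}
\begin{proof}
Integrating \eqref{eq:inf} over $[0,1]$ and using the Cauchy--Schwarz inequality gives
\[
(T(v_1)-T(v_0))^TG(v_1-v_0)\ge\|\Psi(v_1)-\Psi(v_0)\|^2\qquad\text{for all }v_0,v_1 .
\]
The matrix $L^{(2)}=L\otimes I_N+I_N\otimes L$ is the Laplacian of a connected graph on the pairs $(j,k)$, and its smallest positive eigenvalue is $\lambda_2$. Moreover $(L^{(2)}U)_{jk}=(Lu)_j-(Lu)_k$. Summing the last inequality over the weighted edges of this graph, we obtain
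\[
\av\big[T(U)^TG\,L^{(2)}U\big]\ge\av\big[\Psi(U)^TL^{(2)}\Psi(U)\big].
\]
The array $\Psi(U)$ is antisymmetric, so it has average zero. The right side is therefore at least $\lambda_2\av\|\Psi(U)\|^2$.
\end{proof}

\section{Convergence analysis for uniform inner coupling}\label{sec:uniform}
\begin{ass}\label{as:1}
$\Gamma=I_n$, all $h_i$ equal the same QUAD$(wI_n)$ field $h$, and $\|\tilde g_i\|\le M$ for all $i$.
\end{ass}

For a given graph and given $c,w,M$, let $E$ be the supremum of $\epsilon_\infty$ over all dimensions $n$, all fields satisfying Assumption \ref{as:1}, and all solutions. Put $\theta=w/(c\lambda_2)$.

\begin{thm}\label{th:graph}
If $\theta\ge1$, then $E=\infty$. If $\theta<1$, then
\begin{equation}\label{eq:main}
M\,H(cL,w)\ \le\ E\ \le\ \frac{7}{(1-\theta_+)^2}\,M\,H(cL,w).
\end{equation}
More generally, the upper bound holds for the residual error of any locally absolutely continuous curves that satisfy, for almost all large $t$, the equations $\dot x_i=F_i(t)-c(Lx)_i$ and
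\begin{equation}\label{eq:pairQUAD}
(x_i-x_j)^T(F_i-F_j)\le w\|x_i-x_j\|^2+2M\|x_i-x_j\|\qquad\text{for all }i,j .
\end{equation}
\end{thm}
\begin{proof}
For the lower bounds take $n=1$ and $h(x)=wx$. If $\theta<1$, apply Lemma \ref{le:H}(i). If $\theta\ge1$, take $g=Mv$ with $Lv=\lambda_2v$ and $\|v\|_\infty=1$. The solution starting at $0$ is then an unbounded multiple of $v$.

Assumption \ref{as:1} implies \eqref{eq:pairQUAD}, so it remains to prove the last assertion. We rescale time and the weights so that $c=\lambda_2=1$ and $w=\theta$; this does not change the product $MH$. Put $K=2M$ and $b=K/(1-\theta)$. We first dominate the errors by a solution of a scalar differential inequality. We then dominate that solution by an exact solution of the linear network with a bounded input.

\textbf{Step 1.} Let $d_{ij}=\|x_i-x_j\|$. For almost all large $t$,
\begin{equation}\label{eq:d}
\dot d_{ij}\le\theta d_{ij}+K+\sum_ka_{ik}(d_{kj}-d_{ij})+\sum_ka_{jk}(d_{ik}-d_{ij}).
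\end{equation}
Indeed, if $d_{ij}>0$ and $\omega=(x_i-x_j)/d_{ij}$, this follows from \eqref{eq:pairQUAD} and the inequalities $\omega^T(x_k-x_i)\le d_{kj}-d_{ij}$ and $\omega^T(x_j-x_k)\le d_{ik}-d_{ij}$. If $d_{ij}=0$ and its derivative exists, then the derivative is zero and the right side is nonnegative.

Set $r_i=\frac1N\sum_jd_{ij}$, so that $r_i\ge\|e_i\|$. When \eqref{eq:d} is averaged over $j$, the last sum cancels by symmetry of the weights. Thus
\begin{equation}\label{eq:r}
\dot r\le(\theta I_N-L)r+K1_N .
\end{equation}
Next let $D^2=\av d_{ij}^2$. By \eqref{eq:pairQUAD} and Lemma \ref{le:pair}, with $G$, $T$ and $\Psi$ all equal to the identity,
\[
\tfrac12\tfrac d{dt}D^2\le-(1-\theta)D^2+KD .
\]
Hence there is a time $t_1$ after which \eqref{eq:r} holds and
\begin{equation}\label{eq:rbar}
\bar r\le\|r\|/\sqrt N\le D\le\tfrac98b .
\end{equation}

\textbf{Step 2.} Put
\[
s=1-\theta_+,\qquad y=2K/s^2,\qquad\rho=2b/s,\qquad\varepsilon=b/8 .
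\]
Since $s\le1-\theta$ and $s\le1$, we have $\rho\le y$ and $K+y\le3K/s^2$. Let $u$ be the solution of
\[
\dot u=(\theta I_N-L)u+q,\qquad q_i=K-(K+y)\min\Big\{1,\frac{(u_i-r_i)_+}{\varepsilon}\Big\},\qquad u(t_1)=r(t_1).
\]
The right side is continuous in $t$ and globally Lipschitz in $u$, so $u$ exists on $[t_1,\infty)$ and is $C^1$.

Let $v=r-u$. We have $q_i=K$ whenever $v_i>0$, and $v_+^TLv\ge0$. Therefore \eqref{eq:r} gives $\frac12\frac d{dt}\|v_+\|^2\le\theta\|v_+\|^2$. As $v(t_1)=0$, it follows that $u\ge r\ge0$ for all $t\ge t_1$.

We claim that $\bar u\le\rho$. First,
\[
q_iu_i\le(K+y)(r_i+\varepsilon)-yu_i .
\]
Indeed, $q_i=-y$ if $u_i\ge r_i+\varepsilon$, and otherwise $q_iu_i\le Ku_i=(K+y)u_i-yu_i$. Let $S=\|u\|/\sqrt N$. Using $u^TLu/N\ge S^2-\bar u^2$ and \eqref{eq:rbar}, we obtain
\[
\tfrac12\tfrac d{dt}S^2\le-(1-\theta)S^2+\bar u(\bar u-y)+\tfrac54(K+y)b .
\]
If $S=\rho$, then $0\le\bar u\le\rho\le y$, so the right side is at most
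\[
-\frac{4Kb}{s^2}+\frac{15Kb}{4s^2}<0 .
\]
Since $S(t_1)\le\frac98b<\rho$, the function $S$ never reaches $\rho$. This proves the claim.

\textbf{Step 3.} The entries of $q$ lie in $[-y,K]$. Lemma \ref{le:H}(i) and the inequalities $\|e_i\|\le r_i\le u_i$ give
\[
\epsilon_\infty\le\rho+\frac{3K}{2s^2}H .
\]
By Lemma \ref{le:H}(ii), $\rho\le2KH/s^2$. Thus $\epsilon_\infty\le7KH/(2s^2)=7MH/s^2$.
\end{proof}

\begin{rema}\label{re:complete}
On a complete graph with equal weights, $H=2(1-1/N)/(c\lambda_2-w)$, so the error does not grow with $N$. On any graph, $\frac12\|k_i(t)\|_1$ is the total variation distance from equilibrium of the random walk started at $i$. For $w=0$, Theorem \ref{th:graph} therefore says that $E$ is comparable to $M/c$ times the mixing time of the walk.
\end{rema}

We now ask for the best bound that uses only the data in \eqref{eq:old}. Let $E_N(\theta)$ be the supremum of $c\lambda_2E/M$ over all connected weighted graphs on $N$ nodes and all $c>0$, with $w=\theta c\lambda_2$. Inequality \eqref{eq:old} gives $E_N(\theta)\le\sqrt N/(1-\theta)$.

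\begin{thm}\label{th:order}
For every $N\ge2$ the following hold.
\begin{itemize}
\item[(i)] If $\theta<0$, then $1/(1-\theta)\le E_N(\theta)\le14/|\theta|$.
\item[(ii)] $\max\{1,\ \frac14(\log(N/2)-1)\}\le E_N(0)\le7(1+\log N)$.
\item[(iii)] If $0<\theta<1$, there is a constant $C_\theta$, depending only on $\theta$, such that
\[
\tfrac16N^{\alpha}\le E_N(\theta)\le C_\theta N^{\alpha},\qquad\alpha=\frac{1-\sqrt{1-\theta}}2 .
\]
\end{itemize}
\end{thm}
\begin{proof}
See Appendix \ref{app:a}.
\end{proof}

\begin{rema}
The exponent $\alpha$ is below $1/2$ at every gain for which bounded convergence is guaranteed. It tends to $1/2$ only at the threshold $c\lambda_2=w$, and it behaves like $w/(4c\lambda_2)$ for large $c$. The lower bounds are realized by scalar linear nodes on weighted trees.
\end{rema}

\section{Convergence analysis for general inner coupling}\label{sec:general}
We first allow the QUAD parts to differ from node to node, as in \cite[Theorem 1]{DDL}.

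\begin{ass}\label{as:2}
Each $h_i$ is QUAD$(W_i)$ with $W_i=\diag(w_i^{(1)},\dots,w_i^{(n)})$, and $\|\tilde g_i\|\le M$ and $\|\tilde h_i(t,0)\|\le h_0$. For every $\rho>0$,
\[
h_{\max}(\rho):=\sup\{\|\tilde h_i(t,z)\|:\ 1\le i\le N,\ t\ge0,\ \|z\|\le\rho\}<\infty .
\]
The smallest eigenvalue $\nu$ of $cL\otimes\Gamma-\diag(W_1,\dots,W_N)$ is positive.
\end{ass}

If all $W_i<0$, as required in \cite{DDL}, then $\nu\ge\min_{i,k}|w_i^{(k)}|>0$ for every $c$. In general, $\nu>0$ holds for large $c$ as soon as $\sum_iw_i^{(k)}<0$ for each coupled component and $\max_iw_i^{(k)}<0$ for each uncoupled one. Averaged conditions of this kind appear in \cite{KYS,LS}. We put $\bar w_k=\min\{0,\max_iw_i^{(k)}\}$.

\begin{thm}\label{th:het}
Let Assumption \ref{as:2} hold.
\begin{itemize}
\item[(i)] For every diagonal $\Gamma\ge0$, every $\rho>\sqrt N(M+h_0)/\nu$ and every component $k$,
\[
\limsup_{t\to\infty}\max_i|e_i^{(k)}|\le7\big(M+h_{\max}(\rho)\big)H(c\gamma_kL,\bar w_k)\le\frac{7(3+\log N)\big(M+h_{\max}(\rho)\big)}{c\gamma_k\lambda_2+|\bar w_k|}.
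\]
\item[(ii)] Suppose that $\Gamma=I_n$ and $W_i=w_iI_n$, and let $\bar w=\min\{0,\max_iw_i\}$. Then
\[
\epsilon_\infty\le7\big(M+h_{\max}(\rho)\big)H(cL,\bar w)
\]
for every $\rho>(M+h_0)\,\|(cL-\diag(w_i))^{-1}1_N\|_\infty$. If $\bar w<0$, every $\rho>(M+h_0)/|\bar w|$ is admissible.
\end{itemize}
\end{thm}
\begin{proof}
(i) The stacked state satisfies $\frac12\frac d{dt}\|x\|^2\le-\nu\|x\|^2+\sqrt N(M+h_0)\|x\|$, so $\|x\|\le\rho$ for large $t$. Fix such a time and $i\ne j$, and let $\Delta=x_i^{(k)}-x_j^{(k)}$. Let $z$ be $x_i$ with its $k$-th component replaced by $x_j^{(k)}$. Then $\|z\|\le\|x\|\le\rho$. The QUAD inequality between $x_i$ and $z$ gives
\[
\Delta\big(\tilde h_i^{(k)}(t,x_i)-\tilde h_j^{(k)}(t,x_j)\big)\le w_i^{(k)}\Delta^2+\Delta\big(\tilde h_i^{(k)}(t,z)-\tilde h_j^{(k)}(t,x_j)\big)\le w_i^{(k)}\Delta^2+2h_{\max}(\rho)|\Delta| .
\]
The left side is also at most $2h_{\max}(\rho)|\Delta|$. Hence the $k$-th components satisfy \eqref{eq:pairQUAD}, with $\bar w_k$ in place of $w$ and $M'=M+h_{\max}(\rho)$ in place of $M$.

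If $\gamma_k>0$, Theorem \ref{th:graph} applies with gain $c\gamma_k$ and $\theta\le0$. If $\gamma_k=0$, then $\nu>0$ forces $\bar w_k<0$, and \eqref{eq:pairQUAD} gives $\limsup|\Delta|\le2M'/|\bar w_k|$. This suffices because $H(0,\bar w_k)=2(1-1/N)/|\bar w_k|$. The second inequality in (i) follows from this formula and Lemma \ref{le:H}(iii).

(ii) Arguing as for \eqref{eq:d}, we find that the vector $\sigma=(\|x_i\|)_i$ satisfies
\[
\dot\sigma\le-A\sigma+(M+h_0)1_N,\qquad A=cL-\diag(w_i).
\]
The matrix $A$ is positive definite with nonpositive off-diagonal entries. Thus $\ee^{-tA}$ has nonnegative entries and tends to zero, and $\limsup\sigma\le(M+h_0)A^{-1}1_N$. So all $\|x_i\|\le\rho$ for large $t$. The argument of (i), now with $z=x_j$, gives \eqref{eq:pairQUAD} for the full states, and Theorem \ref{th:graph} applies. Finally, if $\bar w<0$, then $A1_N\ge|\bar w|1_N$, and hence $A^{-1}1_N\le1_N/|\bar w|$.
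\end{proof}

\begin{rema}
The gain-dependent bound of \cite[Theorem 1]{DDL} is $\sqrt N(M+h_{\max})/m$, where $m\le\min_k(c\gamma_k\lambda_2+|\bar w_k|)$ and $h_{\max}$ is taken over a ball of radius $\sqrt N(M+h_0)/\min_{i,k}|w_i^{(k)}|$. For each component, part (i) replaces the prefactor $\sqrt N$ by $7(3+\log N)$, and any slightly larger ball can be used. Part (ii) also removes $\sqrt N$ from the radius. For $\bar w<0$ it is optimal on every graph up to an absolute constant: with $h_i(x)=\bar wx$ its bound tends to $14MH$ as $\rho\downarrow M/|\bar w|$, while the error $MH$ occurs by Lemma \ref{le:H}(i).
\end{rema}

We return to a common QUAD part, which may now be expanding. The hypotheses of \cite[Theorem 2]{DDL} imply the following.

\begin{ass}\label{as:3}
All $h_i$ equal the same QUAD$(W)$ field $h$, with $W=\diag(w_1,\dots,w_n)$. Moreover $\|\tilde g_i\|\le M$ and $m_0:=\min_k(c\gamma_k\lambda_2-w_k)>0$.
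\end{ass}

\begin{thm}\label{th:gamma}
Let Assumption \ref{as:3} hold.
\begin{itemize}
\item[(i)] Suppose that $\Gamma>0$. For every $\beta\in[0,1)$ with $\beta^2\le\gamma_{\min}/\gamma_{\max}$ and $\beta^2c\lambda_2\gamma_{\max}<m_0$,
\[
\epsilon_\infty\le\frac{2M\,N^{(1-\beta)/2}}{m_0-\beta^2c\lambda_2\gamma_{\max}} .
\]
\item[(ii)] Suppose that $\Gamma\ge0$ and that $h$ is Lipschitz in $x$ with constant $\ell$. There are $p>2$ and $C$, depending only on $n$, $\ell$, $W$ and $c\lambda_2\Gamma$, such that $\epsilon_\infty\le CMN^{1/p}$. Any prescribed $p>2$ can be used once $c\lambda_2$ exceeds a threshold depending only on $p,n,\ell,W,\Gamma$.
\end{itemize}
\end{thm}
\begin{proof}
We link $p\ge2$ and $\beta$ by $1/p=(1-\beta)/2$, so that $1-\beta^2=4(p-1)/p^2$. Let $U_{jk}=x_j-x_k$.

(i) Put $T(v)=\|v\|^{p-2}v$ and $\Psi_0(v)=\|v\|^{p/2-1}v$. Along a line $v(s)=v_0+s\xi$, let $\zeta=\frac d{ds}\Psi_0(v)$, and let $\zeta_r$ be its orthogonal projection on $v$. Where $v\neq0$, differentiation gives
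\[
\xi=\|v\|^{1-p/2}(\zeta-\beta\zeta_r),\qquad\tfrac d{ds}T(v)=\|v\|^{p/2-1}(\zeta+\beta\zeta_r).
\]
Therefore
\[
(\Gamma\xi)^T\tfrac d{ds}T(v)=\zeta^T\Gamma\zeta-\beta^2\zeta_r^T\Gamma\zeta_r\ge\zeta^TS\zeta,\qquad S=\Gamma-\beta^2\gamma_{\max}I_n\ge0 .
\]
Lemma \ref{le:pair} applies with $G=\Gamma$ and $\Psi=S^{1/2}\Psi_0$. For $X^p=\av\|U_{jk}\|^p$ we obtain
\[
\tfrac1p\tfrac d{dt}X^p\le\av\big[\Psi_0(U)^T(W-c\lambda_2S)\Psi_0(U)\big]+2MX^{p-1}\le-(m_0-\beta^2c\lambda_2\gamma_{\max})X^p+2MX^{p-1}.
\]
The result follows, since $\|e_i\|^p\le\frac1N\sum_k\|U_{ik}\|^p\le NX^p$.

(ii) Order the components so that $\gamma_k>0$ exactly for $k\le l$, and write $v=(v_1,\dots,v_l,v')$. Define
\[
|v|_p^p=\sum_{k\le l}|v_k|^p+\|v'\|^p,\qquad T(v)=\tfrac1p\nabla|v|_p^p .
\]
Then $|v|_p\le\|v\|\le\sqrt n\,|v|_p$. Condition \eqref{eq:inf} holds with equality for $G=\Gamma$ and $\Psi_k(v)=\sqrt{(1-\beta^2)\gamma_k}\,|v_k|^{p/2-1}v_k$. Let
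\[
\omega(p)=\max\Big\{T(v)^Tz-c\lambda_2(1-\beta^2)\sum_{k\le l}\gamma_k|v_k|^p\ :\ |v|_p=1,\ \|z\|\le\ell\|v\|,\ v^Tz\le v^TWv\Big\}.
\]
By Lemma \ref{le:pair} and homogeneity, $X^p=\av|U_{jk}|_p^p$ satisfies $\frac1p\frac d{dt}X^p\le\omega(p)X^p+2MX^{p-1}$. As in (i), it follows that $\epsilon_\infty\le2\sqrt n\,MN^{1/p}/|\omega(p)|$ whenever $\omega(p)<0$.

By compactness $\omega$ is upper semicontinuous, and $\omega(2)\le-m_0$. Hence $\omega(p)<0$ for $p$ close to $2$. Now fix any $p>2$. At points of the constraint set with $v_1=\dots=v_l=0$, we have $T(v)^Tz\le\max_{k>l}w_k<0$. So $T(v)^Tz$ stays below a negative constant near these points. Away from them the sum is bounded below by a positive constant. Thus $\omega(p)<0$ for large $c\lambda_2$.
\end{proof}

One might hope that the bounds of Section \ref{sec:uniform} hold for all $\Gamma\ge0$ under the QUAD condition alone. For a common contracting $h$, the error would then be bounded independently of $N$. This fails, however strong the coupling is. In particular, the dependence on $\ell$ in the last assertion of Theorem \ref{th:gamma} cannot be removed.

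\begin{prop}\label{pr:counter}
Let $n=3$, $c=1$ and $\Gamma=\diag(1,1,0)$. For infinitely many $N$ and every $\Lambda>0$, there are a graph on $N$ nodes with $\lambda_2\ge\Lambda$, a common smooth autonomous QUAD$(-I_3)$ field $h$, and constant vectors $g_i$ with $\|g_i\|\le37$, such that \eqref{eq:net} has an equilibrium with $\max_i\|e_i\|\ge N^{1/6}/3$.
\end{prop}
\begin{proof}
See Appendix \ref{app:b}.
\end{proof}

\section{Applications}\label{sec:app}
We revisit the three linearly coupled examples of \cite{DDL}, now on graphs of arbitrary size.

\subsection{Networks of Ikeda systems}
The nodes are $\dot x_i=-a_ix_i+b_i\sin x_i(t-\tau_i)$, with $0<a_{\min}\le a_i\le a_{\max}$ and $0<b_i\le b$. Along a solution, the delayed term is an input bounded by $b$. Theorem \ref{th:het}(ii), with $\rho\downarrow b/a_{\min}$, gives
\[
\epsilon_\infty\le7b\Big(1+\frac{a_{\max}}{a_{\min}}\Big)\min\Big\{\frac2{a_{\min}},\frac{1+\log N}{c\lambda_2}\Big\}.
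\]
The gain-dependent bound of \cite{DDL} is of order $N/(c\lambda_2)$ for large $c$, because there $h_{\max}$ itself grows like $\sqrt N$. For large $N$, the bound above is thus smaller even after multiplication by $\sqrt N$ to pass to the stacked error.

\subsection{Networks of relay systems}
The nodes are $\dot x_i=Ax_i-B\sgn(Cx_i)$, with $\Gamma=I_n$. Assumption \ref{as:1} holds with $M=\|B\|$ and $w=\lambda_{\max}((A+A^T)/2)$, and sliding motions are covered. Suppose that $w>0$ and $c\lambda_2=2w$, which is approximately the choice made in \cite{DDL}. By Theorem \ref{th:order}, the node-wise error is $O(N^{0.147}M/w)$ on every graph. For $c\lambda_2=10w$ it is $O(N^{0.026}M/w)$.

\subsection{Networks of Chua's circuits}
The forced circuits of \cite{DDL} are coupled through $\Gamma=\diag(1,0,1)$. Their common part is globally Lipschitz, and it is shown there to be QUAD with a negative entry for the uncoupled component. By Theorem \ref{th:gamma}(ii), the node-wise error grows with an exponent below $1/2$ at every value of $c\lambda_2$ covered by \cite[Theorem 2]{DDL}. The exponent can be made arbitrarily small by increasing $c\lambda_2$.

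\section{Conclusions}\label{sec:con}
For uniform inner coupling and a common QUAD part, we have determined the worst node-wise error up to factors depending only on $\theta$, both on each graph and over all graphs of a given size. The same comparison argument improves the bound of \cite{DDL} for nodes with different dynamics under every diagonal inner coupling.

Some questions remain open. We have not determined how $E_N(\theta)$ behaves when $\theta\to1$ and $N\to\infty$ together. For non-scalar $\Gamma$ we do not know the exact exponent. With partial coupling, a common contracting $h$ and no Lipschitz bound, it lies between $1/6$, by Proposition \ref{pr:counter}, and $1/2$, by \cite{DDL}. The nonlinear protocols of \cite{DDL} are not treated here.

\appendix
\section{Proof of Theorem \ref{th:order}}\label{app:a}
Let $H_N(\theta)$ be the supremum of $H(L,\theta)$ over graphs on $N$ nodes with $\lambda_2=1$. By Lemma \ref{le:H}(ii), the supremum is the same over graphs with $\lambda_2\ge1$. Theorem \ref{th:graph} and scaling give
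\[
H_N(\theta)\le E_N(\theta)\le7(1-\theta_+)^{-2}H_N(\theta).
\]
Lemma \ref{le:H} now proves part (i), the upper bound in (ii), and $H_N(\theta)\ge1$ for $\theta\ge0$. The upper bound in (iii) rests on the following sharpening of \eqref{eq:crude}. Its factor $t^{-1/2}$ is what prevents a logarithmic loss.

\begin{lemma}\label{le:heat}
Let $\lambda_2=1$ and $0<\beta<1$. Then
\[
\|k_i(t)\|_1\le C(\beta)\,t^{-1/2}N^{(1-\beta)/2}\,\ee^{-(1-\beta^2)t}\qquad\text{for all }t>0,
\]
where $C(\beta)$ depends only on $\beta$ and is bounded on compact subsets of $(0,1)$.
\end{lemma}
\begin{proof}
For $t\le1$ this follows from $\|k_i\|_1\le2$. For $t\ge1$ we prove a resolvent bound in a tilted half-plane and integrate it along a contour. Let $q=2/(1+\beta)\in(1,2)$, so that $4(q-1)/q^2=1-\beta^2$ and $1-1/q=(1-\beta)/2$. Put
\[
\phi_0=\beta\sqrt{(1-\beta^2)/6},\qquad\varepsilon=\beta^2/6,\qquad\kappa=1-\beta^2-6\phi^2/\beta^2\quad\text{for }|\phi|\le\phi_0 .
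\]
Then
\begin{equation}\label{eq:constants}
\kappa\ge0,\qquad\cos\phi\ge1-\frac{\beta^2}4,\qquad(\sqrt\kappa+\varepsilon)^2\le1-\frac{\beta^2}2,\qquad\frac{\kappa q^2}4\le q-1-\frac{3\phi^2}{2\beta^2}.
\end{equation}

\textbf{Step 1.} Identify $\mathbb C$ with $\R^2$, and let $G$ be multiplication by $\ee^{\ii\phi}$. For $y>0$ define $T(v)=\tau(|v|)v/|v|$ and $\Psi(v)=\psi(|v|)v/|v|$, both zero at the origin, where
\[
\tau(r)=r\max\{r,y\}^{q-2},\qquad\psi(r)=\begin{cases}(\sqrt\kappa+\varepsilon)\,y^{q/2-1}r,&r\le y,\\ \sqrt\kappa\,r^{q/2}+\varepsilon y^{q/2},&r\ge y.\end{cases}
\]
We verify \eqref{eq:inf}. A nonconstant line meets the circle $|v|=y$ at most twice. Inside the circle, \eqref{eq:inf} reduces to $\cos\phi\ge(\sqrt\kappa+\varepsilon)^2$, which holds by \eqref{eq:constants}.

Outside the circle, let $r=|v|$ and let $\xi_r,\xi_t$ be the radial and tangential coordinates of $\xi$. The left side of \eqref{eq:inf} is
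\[
r^{q-2}\Big[\cos\phi\,\big((q-1)\xi_r^2+\xi_t^2\big)+(2-q)\sin\phi\;\xi_r\xi_t\Big].
\]
The mixed term in the bracket has modulus at most $\phi^2\xi_r^2/\beta^2+\beta^2\xi_t^2/4$. Using also $\cos\phi\ge1-\phi^2/2$, we see that the left side is at least
\[
r^{q-2}\Big[\Big(q-1-\frac{3\phi^2}{2\beta^2}\Big)\xi_r^2+\Big(1-\frac{\beta^2}2\Big)\xi_t^2\Big].
\]
By \eqref{eq:constants}, this is at least $\psi'(r)^2\xi_r^2+(\psi(r)/r)^2\xi_t^2$, which is the right side of \eqref{eq:inf}.

We also record two direct consequences of the definitions:
\begin{equation}\label{eq:surplus}
\tau(r)\le r^{q-1},\qquad\psi(r)^2-\kappa\,r\tau(r)\ge\varepsilon^2y^q\,\mathbf 1_{\{r\ge y\}} .
\end{equation}

\textbf{Step 2.} Let $f=N\delta_i-1_N$, and let $z\in\mathbb C$ satisfy $\operatorname{Re}(\ee^{\ii\phi}z)\le\kappa$. For every real $\lambda\ge1$,
\[
|\lambda-z|\ge\operatorname{Re}\big(\ee^{\ii\phi}(\lambda-z)\big)\ge\cos\phi-\kappa\ge\tfrac34\beta^2 .
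\]
Hence $(L-z)u=f$ has a unique solution $u=u(z)$ with $\bar u=0$, and $\|u\|\le4N/(3\beta^2)$. Put $U_{jk}=u_j-u_k$ and $F_{jk}=f_j-f_k$. Then
\[
|U_{jk}|\le3N/\beta^2,\qquad\av|F|\le2,\qquad(Lu)_j-(Lu)_k=zU_{jk}+F_{jk}.
\]
Lemma \ref{le:pair} gives
\[
\av\psi(|U|)^2\le\kappa\av\big[|U|\tau(|U|)\big]+\av\big[|F|\tau(|U|)\big].
\]
By \eqref{eq:surplus}, the fraction of pairs with $|U_{jk}|\ge y$ is at most $Ay^{-q}$, where $A=2\varepsilon^{-2}(3N/\beta^2)^{q-1}$. This holds for every $y>0$. Since $\bar u=0$, we conclude that
\begin{equation}\label{eq:resolvent}
\frac{\|u(z)\|_1}N\le\av|U|\le\int_0^\infty\min\{1,Ay^{-q}\}\,dy=\frac q{q-1}A^{1/q}=C_1(\beta)N^{(1-\beta)/2}.
\end{equation}

\textbf{Step 3.} For $t\ge1$ take $\phi=\phi_0/\sqrt t$, so that $\kappa=(1-\beta^2)(1-1/t)$. Consider the contour
\[
z(\sigma)=\kappa+|\sigma|\tan\phi+\ii\sigma,\qquad\sigma\in\R .
\]
On its upper half $\operatorname{Re}(\ee^{\ii\phi}z)=\kappa\cos\phi\le\kappa$. On its lower half the same holds with $-\phi$ in place of $\phi$. So \eqref{eq:resolvent} holds on the whole contour. The half-line $[1,\infty)$ lies to its right, and Cauchy's formula, applied to each eigenvalue, gives
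\[
Nk_i(t)=\ee^{-tL}f=\frac1{2\pi\ii}\int\ee^{-tz}u(z)\,dz .
\]
Therefore
\[
\|k_i(t)\|_1\le\frac{C_1(\beta)N^{(1-\beta)/2}\ee^{-\kappa t}}{2\pi}\int_\R\ee^{-t|\sigma|\tan\phi}\frac{d\sigma}{\cos\phi}=\frac{C_1(\beta)N^{(1-\beta)/2}\ee^{-\kappa t}}{\pi t\sin\phi}.
\]
Finally, $\ee^{-\kappa t}\le\ee^{1-(1-\beta^2)t}$ and $\pi t\sin\phi\ge2\phi_0\sqrt t$. All constants depend continuously on $\beta$.
\end{proof}

\paragraph{The upper bound in (iii).}
Let $\beta_0=\sqrt{1-\theta}$, so that $\alpha=(1-\beta_0)/2$. Put
\[
t_*=\frac{\log N}{4\beta_0},\qquad\eta=\frac{\min\{\beta_0,1-\beta_0\}}{2\sqrt{1+t_*}} .
\]
Apply Lemma \ref{le:heat} with $\beta=\beta_0+\eta$ for $t\le t_*$, and with $\beta=\beta_0-\eta$ for $t>t_*$. Both values lie in a compact subset of $(0,1)$ that depends only on $\theta$. With $C$ depending only on $\theta$, we obtain
\[
\ee^{\theta t}\|k_i(t)\|_1\le CN^\alpha t^{-1/2}\exp\big(-2\beta_0\eta|t-t_*|+\eta^2t\big)\le CN^\alpha t^{-1/2}\exp\big(1-\beta_0\eta|t-t_*|\big),
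\]
where we used $\eta^2t_*\le1$ and $\eta\le\beta_0$. Splitting the integral at $t_*/2$ gives
\[
\int_0^\infty t^{-1/2}\ee^{-\beta_0\eta|t-t_*|}\,dt\le\sqrt{2t_*}\,\ee^{-\beta_0\eta t_*/2}+\frac{2\sqrt2}{\beta_0\eta\sqrt{t_*}} .
\]
Since $t_*\ge\frac14\log2$, the product $\eta\sqrt{t_*}$ is bounded below by a positive constant depending only on $\theta$. Both terms are therefore bounded in terms of $\theta$, and $H_N(\theta)\le C'N^\alpha$.

\paragraph{The lower bounds.}
Let $0\le\alpha<1/2$, $\theta=4\alpha(1-\alpha)$, $m=\lfloor N/2\rfloor$ and $a_k=4k(k-\alpha)$. For $k<m$, join node $k$ to node $k+1$ with weight $a_k$. Join node $m$ to each of the $N-m$ remaining nodes, which we call leaves, with weight $a_m/(N-m)$.

We first show that $\lambda_2\ge1$. Let $v\in\R^N$, and subtract a constant so that $v$ has average zero on the leaves. Put $d_k=v_k-v_{k+1}$ for $k<m$, and $d_m=v_m$. Summation by parts gives
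\[
\sum_{k\le m}v_k^2=\sum_{k\le m}k\,d_k(2v_k-d_k)\le\frac12\sum_{k\le m}v_k^2+\sum_{k\le m}(2k^2-k)d_k^2 .
\]
Hence $\sum_{k\le m}v_k^2\le\sum_{k\le m}a_kd_k^2$. Also $a_m\ge2m(2m-1)\ge N-m$. Thus
\[
v^TLv=\sum_{k\le m}a_kd_k^2+\frac{a_m}{N-m}\sum_{j>m}v_j^2\ge\|v\|^2\ge\|v-\bar v1_N\|^2 .
\]

Now let $\alpha>0$. Define $u_1=1$ and $u_{k+1}=(1-\alpha/k)u_k$ for $k\le m$, and give every leaf the value $u_*=u_{m+1}$. Then
\[
u_*\le\exp\Big(-\alpha\sum_{k\le m}\frac1k\Big)\le(N/2)^{-\alpha}.
\]
The fluxes $J_k=a_k(u_k-u_{k+1})$ satisfy $J_k=4\alpha(k-\alpha)u_k=4\alpha k\,u_{k+1}$. With $J_0=0$, it follows that $(Lu)_k=J_k-J_{k-1}=\theta u_k$ for $k\le m$. Summing gives $\sum_{k\le m}u_k=mu_*/(1-\alpha)$, so $\bar u\le u_*/(1-\alpha)$.

The vector $g=Lu-\theta u$ therefore vanishes on the nodes $1,\dots,m$. On the leaves it equals
\[
-\Big(\frac{4\alpha m}{N-m}+\theta\Big)u_*\in[-8\alpha u_*,0].
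\]
Since $u$ is an equilibrium of $\dot u=(\theta I_N-L)u+g$, Lemma \ref{le:H}(i) gives $1-\bar u\le4\alpha u_*H(L,\theta)$. Consequently,
\begin{equation}\label{eq:lower}
H(L,\theta)\ge\frac{(N/2)^\alpha-(1-\alpha)^{-1}}{4\alpha}.
\end{equation}
If $(N/2)^\alpha\ge4$, the right side is at least $(N/2)^\alpha/4$. Otherwise $H_N(\theta)\ge1>(N/2)^\alpha/4$. In both cases $H_N(\theta)\ge N^\alpha/6$, which completes (iii).

Finally, let $\alpha\to0$ in \eqref{eq:lower}. The left side converges, by \eqref{eq:crude} and dominated convergence. We obtain $H_N(0)\ge\frac14(\log(N/2)-1)$, which completes (ii). \qed

\section{Proof of Proposition \ref{pr:counter}}\label{app:b}
We construct the equilibrium first, and then a field $h$ that sustains it.

\textbf{Step 1.} Let $R\ge40$ be an integer and $Q=R^2$. The graph consists of one node $A$, two groups $S^\pm$ of $Q^2$ nodes each, and two groups $B^\pm$ of $Q^3$ nodes each. Thus $N=1+2Q^2+2Q^3\le3R^6$. Join $A$ to every node of $S^+\cup S^-$ with weight $1/Q$. Join every node of $S^\pm$ to every node of the group $B^\pm$ of the same sign with weight $5/Q^3$.

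Write the states as $(y,z)\in\R^2\times\R$. All nodes in a group will have the same state. We choose $y$ as follows, and compute the coupling terms $\mu=-Ly$:
\[
\begin{array}{c|ccc}
&A&S^\pm&B^\pm\\\hline
y&(0,1)&(\pm Q,2)&(\pm(Q+1),0)\\
\mu&(0,2Q)&(\pm4,-10-1/Q)&(\mp5/Q,10/Q)
\end{array}
\]
Let $\pi(u,v)=(y_u-y_v)^T(\mu_u-\mu_v)$. Up to the symmetry exchanging $+$ and $-$, its values on distinct groups are
\begin{align*}
\pi(A,S^+)&=2Q-10-1/Q,&\pi(A,B^+)&=2Q-5-15/Q,\\
\pi(S^+,B^+)&=-24-27/Q,&\pi(S^+,B^-)&=8Q-26-27/Q,\\
\pi(S^+,S^-)&=16Q,&\pi(B^+,B^-)&=-20-20/Q .
\end{align*}
So $\pi\ge Q+2$ for pairs involving $A$, and $\pi\ge-25$ for all other pairs.

Now multiply $y$ by a small $\sigma>0$ and all weights by $\sigma^{-2}$, keeping the notation $y,\mu$. This leaves $\pi$ unchanged. For $\sigma$ small enough, $\lambda_2\ge\Lambda$ and $\|y_u-y_v\|\le1$ for all $u,v$.

\textbf{Step 2.} Let $z$ take the values $0,6,12,18$ on $S^+,S^-,B^+,B^-$, respectively, and let $z_A=R$. Define
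\[
x_u=(y_u,z_u),\qquad g^0_u=(0,0,2\min\{z_u,18\}),\qquad V_u=(\mu_u,0)+g^0_u-x_u .
\]
For two distinct groups other than $A$,
\[
(x_u-x_v)^T(V_u-V_v)\ge-25-1+(z_u-z_v)^2>0 .
\]
For a pair involving $A$, the same product is at least $Q+2-1-R^2>0$.

There is therefore an $\varepsilon>0$ such that $(x_u-x_v)^T(V_u-V_v)\ge\varepsilon\|V_u-V_v\|^2$ for all $u,v$. Equivalently, the map $x_u\mapsto2\varepsilon V_u-x_u$ is $1$-Lipschitz on these five points. Kirszbraun's theorem \cite{Ki} states that a $1$-Lipschitz map from a subset of $\R^3$ into $\R^3$ extends to a $1$-Lipschitz map on $\R^3$. Call the extension $\Phi$. Then $V(x)=(x+\Phi(x))/(2\varepsilon)$ is Lipschitz and monotone, and $V(x_u)=V_u$.

Convolution with a narrow smooth probability density gives a smooth monotone field $\hat V$ with $\|\hat V-V\|\le1$ everywhere. Set
\[
h(x)=-x-\hat V(x),\qquad g_u=g^0_u+\hat V(x_u)-V_u .
\]
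Then $h$ is QUAD$(-I_3)$, $\|g_u\|\le37$, and $h(x_u)+g_u+(\mu_u,0)=0$ for every node. So $(x_u)$ is an equilibrium of \eqref{eq:net}. Since $\bar z\le18+R/N\le19$,
\[
\|e_A\|\ge R-19\ge R/2\ge N^{1/6}/3 .\tag*{\qed}
\]

\end{document}
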